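\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tn}{\mathcal{T}_n}
\newcommand{\FI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\fc}[2]{PS^{\mathrm{fc}}_{#1}(#2)}
\newcommand{\cas}{PS^{\mathrm{cas}}_{\alpha}}

\title{Full conformal prediction with polylogarithmically many refits\\ and no loss of coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

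\begin{document}
\maketitle

\begin{abstract}
Full conformal prediction is valid for every symmetric learning algorithm, but it retrains the algorithm for each candidate response. The general-purpose ways of approximating it either use one refit per grid point, or double the guaranteed miscoverage, or base their guarantee on assumptions about the algorithm.

We construct a prediction set that avoids all three drawbacks. It treats the algorithm as a black box and trains on all observations in every fit. Its coverage is at least $1-\alpha$ in finite samples, for every symmetric algorithm and all exchangeable data. Suppose that each conformity score is Lipschitz in the response vector, that the scores do not cluster, and that the responses have finite Fisher information. Then the set agrees with the full conformal set up to an inflation of order $\log n/n$. Under mild conditions on the response density, computing it takes $\mathcal{O}(\log^{3/2}n)$ refits, whereas a grid of the same resolution has at least of the order of $n/\sqrt{\log n}$ points. No stability with respect to the removal of observations is required, and the dimension of the features is unrestricted. At a fixed level, training-conditional guarantees for full conformal prediction carry over with an error of order $\log n/n$.

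We also show that this accuracy requires $\Omega(\log n)$ refits even if validity is given up, and that an informative method that always refits on the unaltered training data cannot be valid.
\end{abstract}

\section{Introduction}
\subsection{Background}
Full conformal prediction (Vovk et al., 2005) uses every observation both for training and for calibration, and its coverage guarantee needs only exchangeability. It matters most in high dimensions, where fitted residuals are not comparable to prediction errors (cf.\ Gibbs and Cand\`es, 2025). Two objections have been raised against it. The first is that its guarantee is marginal. Conditional on the training data it can fail (Bian and Barber, 2023), but it holds asymptotically for stable algorithms (Liang and Barber, 2025; Amann, 2025). The second is that a real-valued response calls for infinitely many refits. This paper is about the second objection.

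Outside special models, the available approximations are of three kinds. Rounding all responses to a grid preserves validity, but costs one refit per grid point (Chen et al., 2018). Searching for the endpoints of the set by bisection is exponentially faster (Ndiaye and Takeuchi, 2023; Amann, 2025), but the guarantee then depends on properties of the algorithm, such as stability or the set being an interval. The tournament correction of Bhattacharyya et al.\ (2026) needs no such properties, but it multiplies the cost by $n$ and guarantees only the level $1-2\alpha$. This leaves the question whether the speed of bisection is compatible with the unconditional guarantee that motivates conformal prediction.

\subsection{Contributions}
We answer this question in the affirmative. Our method, the \emph{cascade}, runs a bisection on all responses at once, the unknown one included, and spends the miscoverage budget in installments.

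The cascade has coverage at least $1-\alpha$ for every conformity score (cf.\ Theorem~\ref{thm:valid}). Its expected number of refits is polylogarithmic, again for every score, if the response density is bounded below where the search takes place (cf.\ Theorem~\ref{thm:cost}). Assumptions on the algorithm enter only when we compare the output with the full conformal set. If each score is Lipschitz in the response vector with respect to the Euclidean norm, and two regularity conditions hold, the sets agree up to an inflation of order $\log n/n$ (cf.\ Theorem~\ref{thm:main}). Their training-conditional coverage probabilities are then equally close (cf.\ Corollary~\ref{cor:conditional}).

The Lipschitz condition holds with constant $1$ for least squares with any convex penalty and any design. We verify all remaining conditions for a class of estimators that contains the high-dimensional elastic net (cf.\ Corollary~\ref{cor:convex}).

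Two negative results complement these findings. The number of refits is optimal up to a factor $\sqrt{\log n}$ (cf.\ Proposition~\ref{prop:lower}), and altering the training data, as the cascade does, is unavoidable (cf.\ Proposition~\ref{prop:untouched}).

\subsection{Organization of the paper}
Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:cascade} defines the cascade and treats its validity and cost, and Section~\ref{sec:approx} compares it with full conformal prediction. Section~\ref{sec:discussion} contains the negative results and a comparison with earlier work. Appendix~\ref{app:algo} gives the algorithm and Appendix~\ref{app:rounding} a concentration inequality for rounding errors. All other proofs are in Appendix~\ref{app:proofs}.

\subsection{Notation}
We write $[m]=\{1,\dots,m\}$, $|G|$ for the cardinality of a finite set, and $\lambda$ for Lebesgue measure. The Euclidean norm is $\|\cdot\|$, the operator norm is $\|\cdot\|_{\mathrm{op}}$, and $\mathcal{O}_p$ denotes stochastic boundedness. A density $p$ has \emph{Fisher information at most $\FI$} if $\sqrt p$ is locally absolutely continuous on $\R$ and $4\int((\sqrt p)')^2\,d\lambda\le\FI$.

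\section{Setting}\label{sec:setting}
\subsection{The data}
Put $N=n+1$. The data are pairs $t_i=(y_i,x_i)$, $i\in[N]$, with real responses and features in an arbitrary measurable space. We observe the training data $\Tn=(t_1,\dots,t_n)$ and the feature $x_N$. The data are always exchangeable, and we say so when they are assumed to be i.i.d. In that case $p(\cdot\mid x)$ denotes the conditional density of the response. The distribution and the feature space may depend on $n$.

A conformity score $\mathcal{C}$ is a measurable real function of one observation and $n$ further observations, symmetric in the latter. For a response vector $v\in\R^N$ define
\[
S_i(v)=\mathcal{C}\big((v_i,x_i),\,((v_k,x_k))_{k\neq i}\big),\qquad i\in[N].
\]
A \emph{refit} is one evaluation of the vector $S(v)$. In the standard case, $S_i(v)$ is the absolute in-sample residual of a symmetric algorithm, and a refit is one run of that algorithm.

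For a candidate $y$ let $v(y)=(y_1,\dots,y_n,y)$ and $S^y=S(v(y))$. For $\alpha\in(0,1)$ let $Q^y_\alpha$ be the $(\lfloor\alpha N\rfloor+1)$-th largest entry of $S^y$. As in Amann (2025), we consider the sets
\[
\fc{\alpha}{\delta}=\{y\in\R: S^y_N\le Q^y_\alpha+\delta\},\qquad \delta\in\R .
\]
The full conformal set is $\fc{\alpha}{0}$.

\subsection{The goal}
We look for a set $PS$ that can be computed with few refits and has two properties. The first is
\begin{equation}\label{eq:valid}
\P(y_N\in PS)\ge 1-\alpha\quad\text{for every score and every exchangeable distribution.}
\end{equation}
The second is that, for regular scores and with high probability,
\begin{equation}\label{eq:sandwich}
\fc{\alpha}{-\delta}\subseteq PS\subseteq \fc{\alpha}{\delta}
\end{equation}
with $\delta$ close to $1/n$, the typical distance between neighboring scores. If the regularity assumptions are wrong, \eqref{eq:sandwich} may fail, but \eqref{eq:valid} must not.

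\section{The cascade}\label{sec:cascade}
\subsection{Construction}
Full conformal prediction can be read as a rule that sees all $N$ observations and rejects at most $\lfloor\alpha N\rfloor$ of them. We describe another such rule. It decides most observations while their responses are known only roughly, and this is what makes it cheap.

\paragraph{Tuning.} Choose $B>0$, $K\ge1$ and an integer $\ell\ge1$ with $\alpha N\ge24\ell$. One should think of $K$ as a constant and of $\ell$ as a multiple of $\log n$. Put $W=[-B,B]$ and
\[
\eps_j=\alpha2^{-j},\qquad w_j=\frac{\eps_j}{K\sqrt\ell},\qquad J=\max\{j\ge1:\eps_jN\ge12\ell\}.
\]
Thus $J\le\log_2N$ and $12\ell\le\eps_JN<24\ell$. Let $a_j=\alpha-\eps_j$ and $b_j=\alpha+\eps_j$ for $j<J$, and let $a_J=b_J=\alpha$.

\paragraph{Cells.} Let $z_i$ be the point of $W$ closest to $y_i$. Draw independent shifts $\sigma_i$, uniform on $[0,w_1)$. The \emph{level-$j$ cells} of observation $i$ are the intervals $[\sigma_i+mw_j,\sigma_i+(m+1)w_j)$, $m\in\mathbb{Z}$. Each is the union of two cells of level $j+1$. \emph{Rounding} a response at level $j$ means replacing it by the midpoint of its level-$j$ cell.

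\paragraph{Blocks.} Draw a uniform permutation $\pi$ of $[N]$, independently of everything else. Let $d_j$ be the largest integer $d\ge0$ with $\lfloor N/2^d\rfloor\ge18\ell/\eps_j^2$, and $d_j=0$ if there is none. Let $\cP_j$ be the partition of $[N]$ into the blocks
\[
\big\{i:\lfloor(q-1)N/2^{d_j}\rfloor<\pi(i)\le\lfloor qN/2^{d_j}\rfloor\big\},\qquad q\in[2^{d_j}],
\]
and put $\cP_{J+1}=\cP_J$. Then $\cP_j$ refines $\cP_{j+1}$, $\cP_J=\{[N]\}$, and every $G\in\cP_j$, $j\le J$, satisfies
\begin{equation}\label{eq:blocks}
\min\big(N,\,18\ell/\eps_j^2\big)\le|G|\le54\ell/\eps_j^2 .
\end{equation}
These facts are checked in Appendix~\ref{app:proofs3}.

\paragraph{Ranks.} Let $j\in[J]$ and $H\in\cP_{j+1}$. Start from $(z_1,\dots,z_N)$, round the entries in $H$ at level $j$, and leave the other entries as they are. Call the result $v^{j,H}$, and put $s^j_i=S_i(v^{j,H})$ for $i\in H$. Within each block $G\in\cP_j$, rank the scores $s_i^j$ in decreasing order, breaking ties by $\pi$. Let $R^j_i\in[|G|]$ be the rank of $i\in G$. The \emph{outer} set $O_j$ and the \emph{undecided} set $U_j$ are given by
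\[
O_j\cap G=\{i\in G:R^j_i\le a_j|G|\},\qquad U_j\cap G=\{i\in G:a_j|G|<R^j_i\le b_j|G|\}.
\]
Note that $U_J=\emptyset$, and put $O_0=\emptyset$. Rounding takes place in a block of $\cP_{j+1}$, while ranking takes place in its sub-blocks. Because of this offset, one refit reveals the outer sets of all sub-blocks, which the next level will need.

\paragraph{Quotas.} The quota of $G\in\cP_j$ at level $j$ is
\[
q_j(G)=|O_j\cap G|-|O_{j-1}\cap G| .
\]
It is nonnegative, because $a_{j-1}\le a_j$ and the floor function is superadditive. Define $\Lambda_j$ by letting $\Lambda_j\cap G$ consist of the $q_j(G)$ elements of $G\setminus O_{j-1}$ with the smallest ranks $R^j_i$. Since $(O_j\setminus O_{j-1})\cap G$ has at least $q_j(G)$ elements, we have $\Lambda_j\subseteq O_j$.

\begin{definition}[Cascade set]
Let $\tau_i$ be the first level $j$ with $i\notin U_j$. Observation $i$ is \emph{rejected} if $i\in\Lambda_{\tau_i}$. The cascade set $\cas$ consists of all $y\in\R$ such that observation $N$ is not rejected when $y_N$ is replaced by $y$.
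\end{definition}

\subsection{Validity and cost}
\begin{theorem}[Finite-sample validity]\label{thm:valid}
For every conformity score and every exchangeable distribution,
\[
\P(y_N\in\cas)\ge1-\lfloor\alpha N\rfloor/N\ge1-\alpha .
\]
\end{theorem}

The scores at different levels may be entirely unrelated. The quotas add up to $\lfloor\alpha N\rfloor$ regardless.

Whether $N$ belongs to $U_j$ or to $\Lambda_j$ depends on $z_N$ only through its level-$j$ cell. The algorithm in Appendix~\ref{app:algo} therefore computes $\cas$ exactly, by refitting once per cell and halving only those cells that leave $N$ undecided. Let $T$ be its number of refits.

\begin{theorem}[Number of refits]\label{thm:cost}
Let the data be i.i.d., let the score be arbitrary, and let $f_0>0$. Let $E$ be an event on which $p(y\mid x_N)\ge f_0$ for every candidate $y\in W$ that gives $N\in U_1$. Then
\[
\E(T\mathbf{1}_E)\le K\sqrt\ell\,\Big(\frac{4B}{\alpha}+\frac{6J}{f_0}\Big)+4J .
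\]
In particular, this bounds $\E(T)$ if the conditional density is at least $f_0$ on $W$.
\end{theorem}

If $\alpha$, $K$ and $f_0$ are fixed and $B,\ell=\mathcal{O}(\log n)$, the bound is $\mathcal{O}(\log^{3/2}n)$.

\begin{remark}[Fixed budgets and other tuning]
One may stop after any prescribed number of refits and include all cells that are still unresolved. This only enlarges the set, so Theorem~\ref{thm:valid} continues to hold. Its proof also covers any other choice of $J$, of the initial width, of nested block sizes and of levels $0\le a_1\le\dots\le a_J=b_J=\alpha$ with $b_j\ge a_j$, as long as $\cP_J=\{[N]\}$. Hence validity does not require $\alpha N\ge24\ell$. Our particular constants serve the next section and have not been optimized.
\end{remark}

\section{Approximation of the full conformal set}\label{sec:approx}
We now show that the early decisions, made on coarsely rounded data, are the ones that full conformal prediction would have made.

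\begin{definition}[Regularity]\label{def:regular}
Let $L,M>0$. A vector in $\R^N$ is \emph{spread} if no closed interval of length $\ell/(MN)$ contains more than $\ell$ of its entries. Let $\Reg$ be the event on which
\begin{enumerate}[label=(R\arabic*)]
\item the training responses lie in $W$;
\item $|S_i(v)-S_i(v')|\le L\|v-v'\|$ for all $i\in[N]$ and $v,v'\in[-B-1,B+1]^N$;
\item $S^y$ is spread for every $y\in W$.
\end{enumerate}
\end{definition}

Condition (R2) concerns each score separately and does not restrict its dependence on the features. It does not imply stability, since a single response may move all scores by a constant amount. Condition (R3) is a finite-sample version of the requirement that the scores have a density bounded by $M$.

\begin{theorem}[Agreement with full conformal prediction]\label{thm:main}
Let the data be i.i.d., and let $p(\cdot\mid x)$ have Fisher information at most $\FI$ for almost every $x$. Assume $K\ge\max(60ML,\,8\sqrt{\FI})$, and put
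\[
\delta=\frac{120L\ell}{KN}\le\frac{2\ell}{MN},\qquad \eta=(1+BK)N^4e^{-\ell}.
\]
Outside an event of probability at most $\eta$, the following hold on $\Reg$.
\begin{enumerate}[label=(\roman*)]
\item $\fc{\alpha}{-\delta}\cap W\subseteq\cas\cap W\subseteq\fc{\alpha}{\delta}$.
\item Every candidate $y\in W$ that gives $N\in U_1$ belongs to $\fc{\alpha/3}{0}$.
\end{enumerate}
\end{theorem}

By part (ii), Theorem~\ref{thm:cost} needs a lower bound on the density only over the full conformal set at level $\alpha/3$.

The blocks are the key to Theorem~\ref{thm:main}. Under (R2), rounding all responses to width $w$ can move a score by an amount of order $Lw\sqrt N$, which would ruin the coarse levels. However, locating a quantile to accuracy $\eps$ takes only about $\eps^{-2}$ observations. Rounding that many responses to width $\eps$ perturbs their joint distribution by a bounded amount. The rounding errors then behave like centered noise even given the rounded data, and they move a Lipschitz score by about $L\eps$ only (cf.\ Lemma~\ref{lem:round}).

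\begin{corollary}[Training-conditional coverage]\label{cor:conditional}
Under the assumptions of Theorem~\ref{thm:main},
\[
\P\big(y_N\in\cas\,\triangle\,\fc{\alpha}{0}\big)\le\frac{4\ell}{N}+\eta+\P(\Reg^c)+\P(|y_N|>B).
\]
The same bound holds for
$\E\big|\P(y_N\in\cas\mid\Tn,\pi,\sigma)-\P(y_N\in\fc{\alpha}{0}\mid\Tn)\big|$.
\end{corollary}

Thus, whenever the conditional coverage of $\fc{\alpha}{0}$ converges to $1-\alpha$ and the bound tends to zero, the conditional coverage of the cascade converges too. Sufficient conditions for the former are given by Amann (2025) and by Gibbs and Cand\`es (2025).

\subsection{Penalized least squares}
Let $X$ be the matrix with rows $x_1,\dots,x_N\in\R^{p_n}$. Let $\rho\ge0$, and let $\Psi:\R^{p_n}\to[0,\infty]$ be convex and lower semicontinuous with $\Psi(0)=0$. Consider
\begin{equation}\label{eq:pls}
\hat\theta(v)\in\arg\min_\theta\ \tfrac12\|v-X\theta\|^2+\tfrac\rho2\|\theta\|^2+\Psi(\theta),\qquad S_i(v)=|v_i-x_i^T\hat\theta(v)|,
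\end{equation}
where a minimizer is assumed to exist if $\rho=0$. Then (R2) holds with $L=1$ for every design (cf.\ Lemma~\ref{lem:convex}).

\begin{corollary}\label{cor:convex}
Fix $\alpha\in(0,1)$ and $s,\kappa>0$. Let the data be i.i.d.\ with $y_i=\mu_n(x_i)+u_i$, where $\mu_n$ is any measurable function and $\E\exp(|y_i|/s)\le2$. Let $u_i$ be independent of $x_i$ and have a fixed, everywhere positive density with Fisher information at most $\FI$. Use the score \eqref{eq:pls} with any $\Psi_n$ and with $\rho_n>0$ such that $\P(\|X\|_{\mathrm{op}}^2\le\kappa\rho_n)\to1$. Take
\[
B=2s\log N,\qquad \ell=\lceil8\log N\rceil,\qquad K=\max\big(1,\,1380(2+\kappa)\sqrt{\FI}\big).
\]
Then $T=\mathcal{O}_p(\log^{3/2}n)$, and with probability tending to one $\cas$ satisfies \eqref{eq:sandwich} on the whole real line with $\delta=\mathcal{O}(\log n/n)$.
\end{corollary}

The condition on $X$ holds, for example, for isotropic sub-Gaussian features with $p_n=\mathcal{O}(n)$ and $\rho_n$ proportional to $n$.

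\begin{remark}[Arbitrary designs]
The ridge term is needed only for (R3) and for the localization in Theorem~\ref{thm:cost}. Alternatively, (R3) can be enforced by adding to each score an independent variable that is uniform on $[0,\gamma]$ and stored as an extra feature. Lemma~\ref{lem:spread} then applies with $b=1/\gamma$. So Theorem~\ref{thm:main} covers the perturbed score with $M=23/\gamma$, for every design and every convex penalty, including the Lasso.
\end{remark}

\subsection{Gradient descent}
Convexity is not needed for (R2). Let $f(\theta)\in\R^N$ be the vector of predictions of a differentiable model. Run $m$ gradient steps of size $\gamma$ on $\frac12\|v-f(\theta)\|^2$ from a fixed starting point, and use the absolute residuals as scores. Suppose that all trajectories with $v\in[-B-1,B+1]^N$ stay in a convex set on which the Jacobian of $f$ has operator norm at most $c_1$ and the gradients of these objectives are $c_2$-Lipschitz. Two trajectories then satisfy
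\[
\|\theta_{k+1}-\theta'_{k+1}\|\le(1+\gamma c_2)\|\theta_k-\theta'_k\|+\gamma c_1\|v-v'\| .
\]
Hence (R2) holds with $L=1+\gamma mc_1^2e^{\gamma mc_2}$. Such constants are rarely known in practice. If $K$ is chosen too small for them, the cascade is still valid.

\section{Discussion}\label{sec:discussion}
\subsection{Limits of fast approximations}
The first result shows that logarithmically many refits are needed, whether or not one asks for validity.

\begin{proposition}[Lower bound on the number of refits]\label{prop:lower}
Fix $\alpha\in(0,1)$. Consider a possibly randomized method that learns about the score only through at most $\frac1{100}\log_2n$ adaptively chosen refits. For all large $n$, there are an i.i.d.\ distribution with unit-variance Gaussian responses and a score satisfying (R2) with $L=1$ such that, with probability at least $1/4$, the output violates \eqref{eq:sandwich} within $[-2,2]$ for $\delta=n^{-1/2}$.
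\end{proposition}

In the instances used in the proof, the training scores are independent and have densities bounded by $1$. So they satisfy (R3) with high probability by Lemma~\ref{lem:spread}, and the cascade handles them with $\mathcal{O}_p(\log^{3/2}n)$ refits.

Grid searches, root finding and the bisection algorithm of Amann (2025) vary only the test response. The second result shows that no method with this access pattern can be both valid and informative.

\begin{proposition}[The training data must be altered]\label{prop:untouched}
Fix $n$. Consider a method that calls a prediction algorithm finitely often and receives the fitted function. Suppose that each call is on $\Tn$ or on $\Tn\cup\{(v,x_N)\}$, where $v$ may be chosen adaptively and at random. Suppose further that its expected length is at most a constant $D$ whenever the algorithm always returns a fixed function $\mu$ and the data are i.i.d.\ with $y_i\mid x_i\sim\mathcal{N}(\mu(x_i),1)$. Then, for every $\eps>0$, there are a symmetric algorithm and an i.i.d.\ distribution for which its coverage is at most $\eps$.
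\end{proposition}

\subsection{Comparison with the literature}
The closest predecessor is discretized conformal prediction (Chen et al., 2018; see also Angelopoulos et al., 2024, Proposition~9.6), from which we take the idea of rounding training and test responses alike. The last level of the cascade is their method on a randomly shifted grid of mesh $w_J\asymp\sqrt{\log n}/n$. The proof of Theorem~\ref{thm:main} shows that, on the event considered there, the cascade returns exactly this discretized set. Computing that set directly takes about $2B/w_J$ refits.

Ndiaye and Takeuchi (2023) and Amann (2025) use $\mathcal{O}(\log(1/\delta))$ refits for accuracy $\delta$. The former assume that the conformal set is an interval. The latter assumes a unimodal and stable score and obtains an asymptotic guarantee. Ndiaye (2022), Lee and Zhang (2025) and Razafindrakoto et al.\ (2026) obtain finite-sample guarantees from very few fits, given a correct bound on the stability of the algorithm. Homotopy methods (Lei, 2019; Ndiaye and Takeuchi, 2019) use the structure of particular convex problems. Theorem~\ref{thm:valid} needs none of this information.

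The tournament correction (Bhattacharyya et al., 2026) and the Jackknife+ (Barber et al., 2021) are also free of assumptions on the algorithm. They need at least $n$ fits and guarantee the level $1-2\alpha$. Split conformal prediction and the Jackknife-minmax guarantee $1-\alpha$ and need no refit at the test point. They produce different sets, however, and do not aim at \eqref{eq:sandwich}.

Several of our ingredients are classical. Bracketing a quantile with a subsample is the basis of the selection algorithm of Floyd and Rivest (1975). Shifting a grid at random is subtractive dithering (cf.\ Gray and Stockham, 1993). Gradual disclosure of masked data is used for multiple testing by Lei and Fithian (2018). Lemma~\ref{lem:round} adapts the interpolation argument of Maurey and Pisier (cf.\ Pisier, 1986), and Proposition~\ref{prop:lower} follows the pattern of lower bounds for root finding (cf.\ Sikorski, 2001). To our knowledge, the telescoping quotas over nested blocks and the resulting guarantees are new.

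\section{Summary}
The cascade keeps the finite-sample guarantee of full conformal prediction for every symmetric algorithm. For regular scores it reproduces the full conformal set up to an inflation of order $\log n/n$, inherits its training-conditional behavior, and needs $\mathcal{O}(\log^{3/2}n)$ refits, where $\Omega(\log n)$ are necessary. We have not closed the remaining gap of $\sqrt{\log n}$. Our constants are large, the cost grows linearly in $B$, and, as for full conformal prediction itself, the refits must be repeated for each test point.

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Amann, N. (2025). Conditional validity and a fast approximation formula of full conformal prediction sets. arXiv preprint.
\item Angelopoulos, A. N., R. F. Barber and S. Bates (2024). Theoretical foundations of conformal prediction. arXiv:2411.11824.
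\item Barber, R. F., E. J. Cand\`es, A. Ramdas and R. J. Tibshirani (2021). Predictive inference with the jackknife+. \emph{Ann. Statist.} 49, 486--507.
\item Bhattacharyya, A., B. Zhang and R. F. Barber (2026). Approximating full conformal prediction: distribution free guarantees via the tournament correction. arXiv:2605.29200.
\item Bian, M. and R. F. Barber (2023). Training-conditional coverage for distribution-free predictive inference. \emph{Electron. J. Stat.} 17, 2044--2066.
\item Chen, W., K.-J. Chun and R. F. Barber (2018). Discretized conformal prediction for efficient distribution-free inference. \emph{Stat} 7, e173.
\item Floyd, R. W. and R. L. Rivest (1975). Expected time bounds for selection. \emph{Commun. ACM} 18, 165--172.
\item Gibbs, I. and E. J. Cand\`es (2025). Characterizing the training-conditional coverage of full conformal inference in high dimensions. arXiv:2502.20579.
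\item Gray, R. M. and T. G. Stockham (1993). Dithered quantizers. \emph{IEEE Trans. Inform. Theory} 39, 805--812.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.
\item Lee, K. and Y. Zhang (2025). Leave-one-out stable conformal prediction. arXiv:2504.12189.
\item Lei, J. (2019). Fast exact conformalization of the lasso using piecewise linear homotopy. \emph{Biometrika} 106, 749--764.
\item Lei, L. and W. Fithian (2018). AdaPT: an interactive procedure for multiple testing with side information. \emph{J. R. Stat. Soc. B} 80, 649--679.
\item Liang, R. and R. F. Barber (2025). Algorithmic stability implies training-conditional coverage for distribution-free prediction methods. arXiv:2311.04295.
\item Ndiaye, E. (2022). Stable conformal prediction sets. \emph{International Conference on Machine Learning}.
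\item Ndiaye, E. and I. Takeuchi (2019). Computing full conformal prediction set with approximate homotopy. \emph{Advances in Neural Information Processing Systems} 32.
\item Ndiaye, E. and I. Takeuchi (2023). Root-finding approaches for computing conformal prediction set. \emph{Machine Learning} 112.
\item Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Mathematics 1206. Springer.
\item Razafindrakoto, D. L., A. Celisse and J. Lacaille (2026). Approximate full conformal prediction in an RKHS. arXiv:2601.13102.
\item Sikorski, K. (2001). \emph{Optimal Solution of Nonlinear Equations}. Oxford University Press.
\item Vovk, V., A. Gammerman and G. Shafer (2005). \emph{Algorithmic Learning in a Random World}. Springer.
\end{list}

\appendix
\section{Algorithm}\label{app:algo}
Let $G_j$ be the block of $\cP_j$ that contains $N$, and let $H_j=G_{j+1}$. All cells below are cells of observation $N$.

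\begin{enumerate}
\item Draw $\pi$ and the shifts. Let the first list consist of the level-$1$ cells that meet $W$, and put $C=\emptyset$.
\item For $j=1,\dots,J$ and every cell $c$ in the $j$-th list:
\begin{enumerate}
\item Form $v^{j,H_j}$, using the midpoint of $c$ as its $N$-th entry, and refit.
\item Compute the ranks $R^j_i$ for $i\in H_j$, and store $O_j\cap H_j$ with $c$.
\item If $N\in U_j$, append those halves of $c$ that meet $W$ to list $j+1$.
\item Otherwise compute $\Lambda_j\cap G_j$, and add $c\cap W$ to $C$ unless $N\in\Lambda_j$. For $j\ge2$, the required set $O_{j-1}\cap G_j=O_{j-1}\cap H_{j-1}$ is stored with the parent of $c$.
\end{enumerate}
\item Add $(B,\infty)$ to $C$ if $B\in C$, and add $(-\infty,-B)$ if $-B\in C$. Return $C$.
\end{enumerate}

Since $N\in H_j$ for every $j$, the test response enters $v^{j,H_j}$ only through its level-$j$ cell. Hence $C=\cas$.

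\section{A concentration inequality for rounding errors}\label{app:rounding}
We use two results of Hoeffding (1963). If $\xi$ takes values in an interval of length $w$, then $\E e^{\beta(\xi-\E\xi)}\le e^{\beta^2w^2/8}$ for all $\beta\in\R$. If $G$ is a uniformly random subset of $[N]$ of fixed size and $A\subseteq[N]$, then
\begin{equation}\label{eq:hoeffding}
\P\Big(\Big|\frac{|A\cap G|}{|G|}-\frac{|A|}{N}\Big|>t\Big)\le2e^{-2|G|t^2}.
\end{equation}

\begin{lemma}\label{lem:round}
Let $Y\in\R^m$ have independent coordinates whose densities have Fisher information at most $\FI$. Let $\xi$ be uniform on $[-w/2,w/2]^m$ and independent of $Y$. If $F:\R^m\to\R$ is $L$-Lipschitz, then for every $u>0$
\[
\P\big(|F(Y+\xi)-F(Y)|>Lw\sqrt u\big)\le2\exp\Big(-\frac{4u}{3}+\frac{m\FI w^2}{11}\Big).
\]
\end{lemma}

\begin{proof}
Put $\Delta=F(Y+\xi)-F(Y)$. By Chernoff's bound, it suffices to show
\begin{equation}\label{eq:mgf}
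\E e^{\beta\Delta}\le\exp\Big(\frac{3\beta^2L^2w^2}{16}+\frac{m\FI w^2}{11}\Big)\quad\text{for all }\beta\in\R .
\end{equation}
Mollification preserves the Lipschitz constant and converges uniformly, so we may assume that $F$ is smooth. Then $\Delta=\int_0^1\langle\nabla F(Y+t\xi),\xi\rangle\,dt$. By Jensen's inequality, it is enough to prove \eqref{eq:mgf} with $\Delta$ replaced by $\langle\nabla F(Z),\xi\rangle$, where $Z=Y+t\xi$ and $t\in[0,1]$ is fixed.

Given $Z$, the coordinates of $\xi$ are independent with means $\nu_i=\E(\xi_i\mid Z_i)$. Hoeffding's lemma and $\|\nabla F\|\le L$ give
\[
\E\big(e^{\beta\langle\nabla F(Z),\xi\rangle}\mid Z\big)\le\exp\Big(|\beta|L\|\nu\|+\frac{\beta^2L^2w^2}{8}\Big)\le\exp\Big(\frac{3\beta^2L^2w^2}{16}+\frac{4\|\nu\|^2}{w^2}\Big).
\]
The variables $4\nu_i^2/w^2$ are independent and lie in $[0,1]$, where $e^x\le1+(e-1)x$. Therefore
\[
\E e^{4\|\nu\|^2/w^2}\le\exp\Big(\frac{4(e-1)}{w^2}\sum_{i=1}^m\E\nu_i^2\Big).
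\]
Since $4(e-1)/80<1/11$, it remains to show that $\E\nu_i^2\le\FI w^4/80$.

We drop the index $i$. Let $p$ be the density of $Y$, and put $g_\pm=\sqrt{p(z\pm t\xi)}$. As $\xi$ is symmetric, the density of $Z$ is $q(z)=\E g_-^2=\E g_+^2$, and
\[
\nu(z)q(z)=\E(\xi g_-^2)=\tfrac12\E\big(\xi(g_--g_+)(g_-+g_+)\big).
\]
The Cauchy--Schwarz inequality and $\E(g_-+g_+)^2\le4q(z)$ yield $\nu(z)^2q(z)\le\E\big(\xi^2(g_--g_+)^2\big)$. The bound on the Fisher information gives $\int(g_--g_+)^2\,dz\le(2t\xi)^2\FI/4$. Integrating over $z$, we obtain $\E\nu^2\le\FI\,\E\xi^4=\FI w^4/80$.
\end{proof}

\section{Proofs}\label{app:proofs}
\subsection{Proofs for Section~\ref{sec:cascade}}\label{app:proofs3}
We first check the properties of the blocks. The numbers $d_j$ are nonincreasing, so the partitions are nested. A block of $\cP_j$ has $\lfloor N/2^{d_j}\rfloor$ or $\lceil N/2^{d_j}\rceil$ elements, which gives the lower bound in \eqref{eq:blocks}. Put $k_j=18\ell/\eps_j^2$, so that $k_j\ge72$. The maximality of $d_j$ gives $N/2^{d_j+1}<k_j+1$. Thus every block has fewer than $2k_j+3\le3k_j$ elements. Finally, $\eps_J<24\ell/N$ and $N\ge24\ell$ imply $k_J>N^2/(32\ell)>N/2$. Hence $d_J=0$.

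\begin{proof}[Proof of Theorem~\ref{thm:valid}]
Apply the rule to the true data $t_1,\dots,t_N$. Every rejected observation belongs to some $\Lambda_j$. Summing the quotas over the blocks gives $|\Lambda_j|=|O_j|-|O_{j-1}|$. So the number of rejected observations is at most
\[
\sum_{j=1}^J\big(|O_j|-|O_{j-1}|\big)=|O_J|=\lfloor\alpha N\rfloor .
\]
The triples $(t_i,\pi(i),\sigma_i)$ are exchangeable. Permuting them permutes the rejection indicators in the same way, because the score is symmetric and both blocks and ties are determined by $\pi$. Hence all observations have the same probability of being rejected, and it is at most $\lfloor\alpha N\rfloor/N$. By definition, $y_N\notin\cas$ if and only if $N$ is rejected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
For $j<J$, let $V_j$ be the number of cells in the $j$-th list that give $N\in U_j$. Then
\[
T\le\frac{2B}{w_1}+2+2\sum_{j<J}V_j,\qquad\text{where}\quad\frac{2B}{w_1}=\frac{4BK\sqrt\ell}{\alpha}.
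\]
At most two of the cells counted by $V_j$ are not contained in $W$. All candidates in the other cells give $N\in U_1\cap U_j$. On $E$, each of these cells therefore has mass at least $f_0w_j$ under $p(\cdot\mid x_N)$. Consequently,
\[
V_j\mathbf{1}_E\le2+\frac{1}{f_0w_j}\,\P(N\in U_j\mid\Tn,x_N,\pi,\sigma),
\]
where the probability refers to the true response $y_N$.

By \eqref{eq:blocks}, every $G\in\cP_j$ satisfies $\eps_j|G|\ge1$. Thus $|U_j\cap G|\le2\eps_j|G|+1\le3\eps_j|G|$, and exchangeability gives $\P(N\in U_j)\le3\eps_j$. It follows that $\E(V_j\mathbf{1}_E)\le2+3K\sqrt\ell/f_0$. Summing over $j$ proves the claim.
\end{proof}

\subsection{Proofs for Section~\ref{sec:approx}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (R2) depends only on the features. We condition on features for which it holds, and extend each $S_i$ from the cube to an $L$-Lipschitz function on $\R^N$. Under (R1), only values on the cube are used below, because rounding moves a response by at most $w_1/2<1$.

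\emph{Step 1: The exceptional event.}
Choose a deterministic set $\Gamma\subseteq W$ such that every point of $W$ is within $w_J/2$ of $\Gamma$ and $|\Gamma|\le2B/w_J+2$. Since $w_J\ge12/(KN)$, we have $|\Gamma|\le BKN/6+2$. For $g\in\Gamma$, let $\tilde v^j(g)$ be obtained from $v(g)$ by rounding the training responses in $H_j$ at level $j$. Consider the following two statements.
\begin{enumerate}[label=(E\arabic*)]
\item $|S_i(\tilde v^j(g))-S^g_i|\le Lw_j\sqrt\ell$ for all $i\in[N]$, $j\in[J]$ and $g\in\Gamma$.
\item $\big||A\cap G|/|G|-|A|/N\big|\le\eps_j/6$ for all $j\in[J]$, $G\in\cP_j$, $g\in\Gamma$ and all sets $A$ of the form $\{k:S^g_k\ge t\}$ or $\{k:S^g_k>t\}$.
\end{enumerate}

For (E1), condition also on $\pi$ and on the responses outside $H_j$. Each $\sigma_i$ is uniform modulo $w_j$. So the rounding errors are independent, uniform on $[-w_j/2,w_j/2]$, and independent of the responses. By \eqref{eq:blocks}, $|H_j|\le216\ell/\eps_j^2$. Hence $|H_j|\FI w_j^2\le216\FI/K^2<11/3$. By Lemma~\ref{lem:round} with $u=\ell$, each inequality in (E1) fails with probability at most $2e^{-\ell}$.

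For (E2), note that $S^g$ is independent of $\pi$ and has at most $N$ nonempty sets $A$ of the stated form. The inequality is trivial for $G=[N]$. Otherwise $|G|\ge18\ell/\eps_j^2$, and by \eqref{eq:hoeffding} it fails with probability at most $2e^{-\ell}$.

The total failure probability is thus at most $4N^2J|\Gamma|e^{-\ell}\le\eta$, where we used $J\le N$ and $N\ge24$. From now on assume (E1), (E2) and $\Reg$. Fix $y\in W$, and choose $g\in\Gamma$ with $|y-g|\le w_J/2$. All quantities of the cascade refer to the candidate $y$.

\emph{Step 2: The ranks are accurate.}
The vectors $v^{j,H_j}$ and $\tilde v^j(g)$ differ only in the last entry, and by at most $w_j$. So for $i\in H_j$,
\begin{equation}\label{eq:errors}
|s^j_i-S^g_i|\le Lw_j(1+\sqrt\ell)\le\frac{2L\eps_j}{K},\qquad |S^g_i-S^y_i|\le\frac{Lw_J}{2}\le\frac{L\eps_j}{2K}.
\end{equation}
The second inequality holds for all $i\in[N]$. Put $D_j=5L\eps_j/K$, so that $D_j\le\eps_j/(12M)$. By (R3), a closed interval of length $D_j$ contains at most
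\begin{equation}\label{eq:count}
\ell\Big\lceil\frac{D_jMN}{\ell}\Big\rceil\le D_jMN+\ell\le\frac{N\eps_j}{6}
\end{equation}
entries of $S^y$.

Let $h_i=|\{k:S^y_k\ge S^y_i\}|/N$. Take $G\in\cP_j$ with $G\subseteq H_j$, and let $i\in G$. Using \eqref{eq:errors}, (E2), \eqref{eq:errors} again and \eqref{eq:count}, in this order, we get
\[
\frac{R^j_i}{|G|}\le\frac{|\{k\in G:S^g_k\ge S^g_i-4L\eps_j/K\}|}{|G|}\le\frac{|\{k:S^y_k\ge S^y_i-D_j\}|}{N}+\frac{\eps_j}{6}\le h_i+\frac{\eps_j}{3}.
\]
In the same way,
\[
\frac{R^j_i}{|G|}\ge\frac{|\{k\in G:S^g_k>S^g_i+4L\eps_j/K\}|}{|G|}\ge\frac{|\{k:S^y_k>S^y_i+D_j\}|}{N}-\frac{\eps_j}{6}\ge h_i-\frac{\eps_j}{3}.
\]
Therefore
\begin{equation}\label{eq:ranks}
\big|R^j_i/|G|-h_i\big|\le\eps_j/3 .
\end{equation}

\emph{Step 3: The cascade agrees with its last level.}
Let $j<J$ and $i\in O_j\cap G_{j+1}$. Since $G_{j+1}=H_j$, inequality \eqref{eq:ranks} at level $j$ gives $h_i\le\alpha-2\eps_j/3$. At level $j+1$ it then gives
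\[
R^{j+1}_i/|G_{j+1}|\le\alpha-2\eps_j/3+\eps_j/6=\alpha-\eps_{j+1}\le a_{j+1}.
\]
Hence $O_j\cap G_{j+1}\subseteq O_{j+1}$. By the definition of the quotas, this implies
\[
\Lambda_j\cap G_j=(O_j\setminus O_{j-1})\cap G_j\quad\text{for all }j\in[J].
\]

Let $\tau=\tau_N$. Suppose first that $N\in O_\tau$. As $N$ was undecided at all earlier levels, $N\notin O_{\tau-1}$. So $N$ is rejected. The inclusions just proved also give $N\in O_J$.

Suppose now that $N\notin O_\tau$. Then $N$ is not rejected, because $\Lambda_\tau\subseteq O_\tau$. We claim that $N\notin O_J$, which is clear for $\tau=J$. For $\tau<J$ we have $R^\tau_N/|G_\tau|>\alpha+\eps_\tau$. Two applications of \eqref{eq:ranks} give $R^J_N/N>\alpha+2\eps_\tau/3-\eps_J/3>\alpha$, which proves the claim.

Altogether, $y\in\cas$ if and only if $N\notin O_J$, that is, if and only if $R^J_N>r:=\lfloor\alpha N\rfloor$.

\emph{Step 4: Conclusion.}
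By \eqref{eq:errors} and $\eps_J<24\ell/N$, we have $|s^J_i-S^y_i|<\delta/2$ for all $i\in[N]$. If $S^y_N\le Q^y_\alpha-\delta$, then at least $r+1$ indices $k$ satisfy $S^y_k\ge Q^y_\alpha$ and hence $s^J_k>s^J_N$. So $R^J_N>r$. If $S^y_N>Q^y_\alpha+\delta$, then at least $N-r$ indices satisfy $S^y_k\le Q^y_\alpha$ and hence $s^J_k<s^J_N$. So $R^J_N\le r$. This proves (i).

If $N\in U_1$, then $R^1_N/|G_1|>\alpha/2$, and \eqref{eq:ranks} gives $h_N>\alpha/3$. This is equivalent to $S^y_N\le Q^y_{\alpha/3}$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conditional}]
Suppose that $\Reg$ and statement (i) of Theorem~\ref{thm:main} hold and that $y_N\in W$. If $y_N$ lies in the symmetric difference, then $S^{y_N}$ is spread and $|S^{y_N}_N-Q^{y_N}_\alpha|\le\delta$. A spread vector has at most $4\ell$ entries in a closed interval of length $2\delta\le4\ell/(MN)$. The vector $S^{y_N}$ is exchangeable, and neither being spread nor the quantile depends on the order of its entries. Hence this event has probability at most $4\ell/N$. This gives the first bound. The second follows by conditioning, since $(\pi,\sigma)$ is independent of the data.
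\end{proof}

Corollary~\ref{cor:convex} requires two lemmas. The first collects standard consequences of the monotonicity of subdifferentials.

\begin{lemma}\label{lem:convex}
Let $e(v)=v-X\hat\theta(v)$ be the residual vector of \eqref{eq:pls}. Then $\|e(v)-e(v')\|\le\|v-v'\|$ and $\|e(v)\|\le\|v\|$. If $\rho>0$ and $\|X\|^2_{\mathrm{op}}\le\kappa\rho$, then also
\begin{equation}\label{eq:monotone}
\langle e(v)-e(v'),\,v-v'\rangle\ge\|v-v'\|^2/(2+\kappa).
\end{equation}
\end{lemma}

\begin{proof}
Optimality means that $X^Te(v)-\rho\hat\theta(v)\in\partial\Psi(\hat\theta(v))$. Write $\Delta$ for the difference between the values at $v$ and $v'$, so that $\Delta v=\Delta e+X\Delta\hat\theta$. Monotonicity of $\partial\Psi$ gives $\langle\Delta e,X\Delta\hat\theta\rangle\ge\rho\|\Delta\hat\theta\|^2\ge0$. Hence $\|\Delta e\|\le\|\Delta v\|$. The second claim follows from $e(0)=0$. Under the additional assumption, $\|X\Delta\hat\theta\|^2\le\kappa\langle\Delta e,X\Delta\hat\theta\rangle$. Therefore
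\[
\|\Delta v\|^2\le\|\Delta e\|^2+(2+\kappa)\langle\Delta e,X\Delta\hat\theta\rangle\le(2+\kappa)\langle\Delta e,\Delta v\rangle .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:spread}
Let $E$ be an event on which (R1) and (R2) hold with $L=1$, and on which $|S^y_i|\le B'$ for all $i\in[N]$ and $y\in W$. Assume that
\[
\P\big(E\cap\{S^y_i\in D\text{ for all }i\in A\}\big)\le(b\,\lambda(D))^{|A|}
\]
for all $y\in W$, $A\subseteq[n]$ and intervals $D$. Let $M\ge23b$ and $h=\ell/(MN)$. Then the probability that $E$ holds and (R3) fails is at most $(2B/h+2)(2B'/h+2)e^{-\ell}$.
\end{lemma}

\begin{proof}
Choose at most $2B/h+2$ points of $W$ such that every $y\in W$ is within $h/2$ of one of them. Suppose that $E$ holds and some $S^y$ is not spread. Then $\ell$ training scores lie in an interval of length $h$. At the nearest chosen point, these scores lie in an interval of length $2h$. Hence they lie in one of at most $2B'/h+2$ intervals of the form $[mh,(m+3)h]$ with $m\in\mathbb{Z}$. For a given point and a given interval, this has probability at most
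\[
\binom{n}{\ell}(3bh)^\ell\le(3eb/M)^\ell\le e^{-\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
Let $E$ be the event on which (R1) holds and $\|X\|^2_{\mathrm{op}}\le\kappa\rho_n$. Since $\P(|y_i|>B)\le2N^{-2}$, we have $\P(E)\to1$. By Lemma~\ref{lem:convex}, on $E$ condition (R2) holds with $L=1$, and $|S^y_i|\le B\sqrt N$ for $y\in W$.

\emph{The scores are spread.}
A density $p$ with Fisher information at most $\FI$ satisfies $2\sup p\le\int|p'|\,d\lambda\le\sqrt{\FI}$. Fix features with $\|X\|^2_{\mathrm{op}}\le\kappa\rho_n$, a candidate $y$, a set $A\subseteq[n]$ and the training responses outside $A$. By \eqref{eq:monotone}, the map $(y_i)_{i\in A}\mapsto(e_i(v(y)))_{i\in A}$ is injective with a $(2+\kappa)$-Lipschitz inverse. So the set of $(y_i)_{i\in A}$ for which all these residuals have absolute value in an interval $D$ has Lebesgue measure at most $(2(2+\kappa)\lambda(D))^{|A|}$. Thus Lemma~\ref{lem:spread} applies with $b=(2+\kappa)\sqrt{\FI}$, $M=23b$ and $B'=B\sqrt N$. With our choice of $\ell$, this gives $\P(\Reg)\to1$ and $\eta\to0$. Moreover, $K\ge\max(60M,8\sqrt{\FI})$, so Theorem~\ref{thm:main} applies.

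\emph{The conformal sets are localized.}
Work on $E$, and let $y\in\fc{\alpha/3}{1}$. Write $e=e(v(y_N))$ and $\gamma_n=\sqrt{3/(\alpha N)}$. More than $\alpha N/3$ entries of $S^y$ are at least $Q^y_{\alpha/3}$, so $Q^y_{\alpha/3}\le\gamma_n\|S^y\|$. Lemma~\ref{lem:convex} now gives
\[
\frac{|y-y_N|}{2+\kappa}-|e_N|\le S^y_N\le\gamma_n\big(\|e\|+|y-y_N|\big)+1 .
\]
By exchangeability, $\E e_N^2=\E\|e\|^2/N\le\E y_N^2$, which is bounded in $n$. Hence $|e_N|$ and $\gamma_n\|e\|$ are $\mathcal{O}_p(1)$. Since $\gamma_n\to0$, the supremum of $|y-y_N|$ over $\fc{\alpha/3}{1}$ is $\mathcal{O}_p(1)$. As $y_N$ and $u_N$ are $\mathcal{O}_p(1)$, so are the suprema of $|y|$ and of $|y-\mu_n(x_N)|$ over this set.

\emph{Conclusion.}
For large $n$ we have $\delta\le1$, and so $\fc{\alpha}{\delta}\subseteq\fc{\alpha/3}{1}$. With probability tending to one, this set is contained in $(-B,B)$. Then Theorem~\ref{thm:main}(i) shows that $\pm B\notin\cas$, and hence $\cas\subseteq W$. This proves \eqref{eq:sandwich} on $\R$.

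The density of $u_N$ is continuous and positive. So for every $\eps>0$ there is an $f_0>0$ such that, for large $n$, we have $p(\cdot\mid x_N)\ge f_0$ on $\fc{\alpha/3}{0}$ with probability at least $1-\eps$. Theorem~\ref{thm:main}(ii), Theorem~\ref{thm:cost} and Markov's inequality yield $T=\mathcal{O}_p(\log^{3/2}n)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:discussion}}
\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $m=\lfloor(\log_2n)/16\rfloor$ and $h_k=16^{-k}$, so that $h_m\ge n^{-1/4}$. For $\omega\in\{-1,1\}^m$, put $c_0=0$, $c_k=c_{k-1}+2\omega_kh_k$ and $D_k=[c_k-h_k,c_k+h_k]$. These intervals are nested. Given $D_{k-1}$, the two possible intervals $D_k$ are at distance $2h_k$ from each other.

Let $\varphi_\omega$ be the piecewise linear function with $\varphi_\omega(c_k\pm h_k)=\pm\frac34h_k$ for $0\le k\le m$ and with slope $\frac34$ outside $D_0$. Its slopes belong to $\{\frac34,\frac{45}{52},\frac{45}{68}\}\subset[\frac12,1]$. Its root is $c_m$, and the roots for different $\omega$ are at least $2h_m$ apart. For $v\notin D_k$, the value $\varphi_\omega(v)$ is determined by $\omega_1,\dots,\omega_k$.

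Let the features be uniform on $[N^3]$. Draw independent uniform strings $\omega(x)$, $x\in[N^3]$, and use the score $S_i(v)=\varphi_{\omega(x_i)}(v_i)$, which satisfies (R2) with $L=1$. Let the responses be $\mathcal{N}(\theta,1)$ and independent of the features. We choose $\theta$ such that $\P(\varphi_\omega(y_1)>0)=\alpha$ for uniform $\omega$; this $\theta$ is bounded in $n$. It suffices to bound the success probability averaged over the strings. We condition on the features being distinct, which has probability $1-o(1)$.

The training scores are then i.i.d.\ with $(1-\alpha)$-quantile $0$. Their density is bounded below on $[-1,1]$, uniformly in $n$. So their $r$-th and $(r+1)$-th largest values, $r=\lfloor\alpha N\rfloor$, are $\mathcal{O}_p(n^{-1/2})$. For every $y$, the quantile $Q^y_\alpha$ lies between these two values. If the output $PS$ satisfies \eqref{eq:sandwich} within $[-2,2]$, then $\sup(PS\cap[-2,2])$ is therefore within $\mathcal{O}_p(n^{-1/2})$ of the root of $\varphi_{\omega(x_N)}$. Except with probability $o(1)$, the nearest root then identifies $\omega(x_N)$.

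We now bound the probability of identifying $\omega=\omega(x_N)$. Give the method all other strings. When it refits at $v$, reveal $\omega_1,\dots,\omega_k$ for the smallest $k$ with $v_N\notin D_k$, and all of $\omega$ if there is no such $k$. This determines the answer, and the unrevealed bits remain uniform. Each newly revealed bit ends the disclosure with conditional probability at least $1/2$. So a refit reveals at most two new bits in expectation. After $T_0\le\frac1{100}\log_2n$ refits, all bits are known with probability at most $2T_0/m$. If they are not all known, any guess is correct with probability at most $1/2$. The success probability is thus at most $1/2+T_0/m+o(1)\le0.66+o(1)$, which is less than $3/4$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:untouched}]
Let the features be uniform on $[m]$. Draw independent tables $\mu,\mu',u:[m]\to\R$, where $\mu$ and $\mu'$ have i.i.d.\ $\mathcal{N}(0,s^2)$ entries and $u$ has i.i.d.\ $\mathcal{N}(0,1)$ entries. Put $g=\mu+u$ and $y_i=g(x_i)$. Given the tables, the data are i.i.d. Let the algorithm return the function whose value at $x$ is $\mu(x)$ if its input contains $(g(x),x)$, and $\mu'(x)$ otherwise. This algorithm is symmetric.

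Condition on distinct features $x_1,\dots,x_N$. Let $\mu^*$ be equal to $\mu$ at the training features and to $\mu'$ elsewhere. Consider the run of the method in which every call is answered by $\mu^*$. This run is independent of $y_N$, which is distributed as $\mathcal{N}(0,s^2+1)$. So it almost surely never uses $v=y_N$, and hence it coincides with the actual run.

Given $\mu^*$ and the features, the training responses are independent $\mathcal{N}(\mu^*(x_i),1)$ variables, and $\mu^*$ is independent of the features. The run is therefore distributed as in the model from the length assumption, conditioned on distinct features. The density of $y_N$ is at most $1/(s\sqrt{2\pi})$. So the coverage, averaged over the tables, is at most
\[
\frac{N^2}{m}+\frac{D}{s\sqrt{2\pi}} .
\]
For large $m$ and $s$ this is at most $\eps$, and some realization of the tables attains the bound.
\end{proof}

\end{document}
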